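\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\AA}{\mathbb A}
\renewcommand{\O}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rk}{rk}
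\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Quad}{Quad}

\begin{document}
\title{Artin stacks from the bottom up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

An orbifold can be recovered from very little data. Geraschenko and Satriano \cite{GS} showed that a smooth separated tame Deligne-Mumford stack with trivial generic stabilizer is determined by its coarse space and its ramification in codimension 1. The stacks that arise in moduli theory usually have positive-dimensional stabilizers and are often singular, and for them the analogous statement is false. Two different smooth Artin stacks can have the same good moduli space and agree outside loci of arbitrarily high codimension (Example \ref{ex:grass}). We show that the missing information is a single class in codimension 2.

More precisely, the second Chern character of a faithful vector bundle plays the role for stacks that an ample class plays for projective varieties. An isomorphism in codimension 2 extends if and only if it locally matches two such classes. This holds for arbitrary reductive stabilizers, and for local complete intersections as well as smooth stacks. As a consequence, a stack which is Deligne-Mumford in codimension 2 is determined by its good moduli space, its ramification, and one Chow class on the moduli space.

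We work over $\CC$. Stacks are equidimensional and of finite type, with affine diagonal. A \emph{model} of an algebraic space $X$ is a local complete intersection stack $\X$ with a birational good moduli space morphism $\pi\colon\X\to X$ \cite{Alper}. An open substack $\U\subseteq\X$ is \emph{thick} if it is smooth and, for a smooth cover $Y\to\X$ by a scheme of pure dimension $n$,
\[
 \dim\{j\text{-jets of $Y$ centered outside }\U\}\le (j+1)n-3\qquad\text{for all }j\ge0.
\]
For smooth $\X$, this just says that the complement of $\U$ has codimension at least 3. In general it says that the minimal log discrepancy along the complement is at least 3 \cite{EM}.

Let $K(\X)$ be the Grothendieck group of vector bundles on $\X$, tensored with $\QQ$. Recall that the Dynkin index of a virtual representation of $\SL_2$ is half the sum of the squares of its weights. We call $\alpha\in K(\X)$ \emph{positive} if it has positive Dynkin index under every non-trivial homomorphism from $\SL_2$ to the stabilizer of a closed point. Equivalently, it has positive Dynkin index on each simple factor of each such stabilizer. A vector bundle on which the stabilizers act faithfully is positive. So positive classes exist on every quotient stack, and \'etale locally on $X$ for every model.

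\begin{theorem}\label{thm:extend}
Let $\X$ and $\X'$ be models of $X$, and let $f\colon\U\to\U'$ be an isomorphism over $X$ between thick open substacks. Then $f$ extends to an isomorphism $\X\cong\X'$ if and only if, \'etale locally on $X$, there are positive classes $\alpha\in K(\X)$ and $\alpha'\in K(\X')$ with $\alpha|_\U=f^*(\alpha'|_{\U'})$. The extension is unique up to unique isomorphism.
\end{theorem}

Say that a model $\X$ is \emph{stable in codimension 2} if there is an open subspace $U\subseteq X$ whose preimage $\U$ is thick and Deligne-Mumford. Then $\U\to U$ has a ramification divisor, with components $D_i$ and orders $e_i$. We will see that $X\smallsetminus U$ has codimension at least 3. Thus $\CH^2(\U)_\QQ=\CH^2(X)_\QQ$, the group of codimension 2 cycle classes on $X$.

\begin{theorem}\label{thm:bottom-up}
Let $\X$ be a model of $X$ which is stable in codimension 2, and let $\alpha\in K(\X)$ be positive. Then $\X$ is determined by
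\[
 \bigl(X,\ D_i,\ e_i,\ \ch_2(\alpha)\in\CH^2(X)_\QQ\bigr).
\]
That is, two such pairs $(\X,\alpha)$ and $(\X',\alpha')$ with the same data satisfy $\X\cong\X'$ over $X$.
\end{theorem}

\begin{remark}\label{rmk:tangent}
If no stabilizer has a simple factor, then $\alpha=0$ is positive. For smooth Deligne-Mumford stacks one is left with the data of \cite{GS}, whose theorem we use. The class is also redundant when the tangent complexes of $\X$ and $\X'$ are both positive or both negative. Indeed, these define classes \'etale locally on $X$, and $f$ matches them.
\end{remark}

\begin{remark}
The closest earlier results for positive-dimensional stabilizers concern the problem of lifting isomorphisms of quotients $V\git G$ of representations \cite{KR,Kuttler,Schwarz}. Extending Kuttler's work on multiples of the adjoint representation, Schwarz proved lifting for 4-principal representations containing the adjoint representation of the semisimple part of $G$. He also treated tori and the classical representations, and gave examples where lifting fails. Symplectic torus quotients are treated in \cite{HSS-torus}. Theorem \ref{thm:local} gives a necessary and sufficient condition for lifting which applies to every 3-principal representation.
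\end{remark}

\begin{remark}
The proof passes to spaces of arcs. There codimension 2 becomes codimension 1, and a positive class becomes an ample line bundle. We then argue as Matsusaka and Mumford do for polarized varieties \cite{MM}. Several ingredients are borrowed. Recording the contact of an arc by a monic polynomial is Drinfeld's device \cite{Drinfeld}. The spaces of lifts of an arc are variants of the affine Springer fibers of \cite{KL}. The link between Dynkin indices and determinant line bundles comes from \cite{KNR}.
\end{remark}

\begin{remark}
Part of Theorem \ref{thm:extend} holds over any algebraically closed field, with no tameness assumption. Suppose $\X=[Y/\GL_r]$ and $\X'=[Y'/\GL_{r'}]$ are birational to $X$, where $Y$ and $Y'$ are smooth affine varieties with ring of invariants $\O(X)$. Suppose $\alpha$ and $\alpha'$ are positive multiples of the classes of the tautological bundles. Then ampleness in Lemma \ref{lem:ample} comes from the Pl\"ucker embedding, and the proof for smooth stacks applies unchanged.
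\end{remark}

\section*{Background and preliminary results}

Thickness does not depend on the cover $Y$, since a smooth morphism $Y_1\to Y$ makes the $j$-jets of $Y_1$ an affine space bundle over the pullback of the $j$-jets of $Y$. It is preserved when we remove from $\U$ a closed subset of codimension at least 3. If $\X$ has a thick open substack, then $Y$ is normal, and the jets over its singular locus have dimension less than $(j+1)n$. By Musta\c{t}\u{a}'s theorem \cite[Theorem 0.1 and Proposition 1.4]{Mustata}, $Y$ then has rational, hence canonical, singularities.

By normality, a section over $\U$ of an affine morphism to $\X$ extends uniquely to $\X$. Applying this to Isom spaces, we see that a morphism from $\U$ to a stack with affine diagonal has at most one extension to $\X$, up to unique isomorphism. This proves the uniqueness in Theorem \ref{thm:extend} and shows that existence is \'etale local on $X$.

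We may therefore use the local structure theorem \cite[Theorem 4.12]{AHR}. It says that \'etale locally on $X$, near the image of a closed point with stabilizer $G$, the stack $\X$ is the quotient by $G$ of an affine scheme with a fixed point. The group $G$ is reductive. So after shrinking $X$, any given vector bundle is isomorphic to the one defined by its fiber at the fixed point.

For the rest of this section, we assume that $X$ is affine and irreducible, that $\X$ has this form, and that $\U\subseteq\X$ is thick. Choose an embedding $G\subseteq\GL_r$. Let $E$ be the resulting vector bundle on $\X$, and let $Y$ be its frame bundle. Then $Y$ is an affine variety and $\X=[Y/\GL_r]$. Write $n=\dim Y$, and let $Y_\U$ be the preimage of $\U$. Fix a non-zero $h\in\O(X)$ such that $\pi$ is an isomorphism over $S=\{h\ne0\}$, $S\subseteq\U$, and $E|_S$ is trivial.

Fix an integer $m\ge1$. For a $\CC$-algebra $R$ and a monic polynomial $q\in R[t]$ of degree $m$, set
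\[
 R\{q\}=\varprojlim_N R[t]/(q^N).
\]
The element $q$ is a non-zero-divisor in this ring, and $R\{q\}[1/q]/R\{q\}$ is a free $R$-module whose formation commutes with base change. For a stack $\Z$ over $X$, let $Q(\Z)$ be the stack whose $R$-points are the pairs
\[
 \bigl(q,\ u\colon\spec R\{q\}\to\Z\bigr)\quad\text{such that $u^*h$ is $q$ times a unit.}
\]
For $N\ge2$, define $Q_N(\Z)$ in the same way with $R[t]/(q^N)$ in place of $R\{q\}$.

If $Z$ is affine of finite type, then so is $Q_N(Z)$. Indeed, it is obtained from a Weil restriction over the space $\AA^m$ of polynomials by imposing $m$ equations and inverting a norm. Moreover, $Q(Z)=\varprojlim Q_N(Z)$. We write $B=Q(X)$ and $B_N=Q_N(X)$. Vector bundles on $R[t]/(q^N)$ and on $R\{q\}$ become trivial Zariski locally on $R$. Therefore
\[
 Q_N(\X)=[Q_N(Y)/\Gamma_N]\qquad\text{and}\qquad Q(\X)=[Q(Y)/\Gamma],
\]
where $\Gamma_N$ is the Weil restriction of $\GL_r$, a smooth affine group scheme over $\AA^m$, and $\Gamma=\varprojlim\Gamma_N$.

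\begin{lemma}\label{lem:codim}
The stack $Q_N(\X)$ is Cohen-Macaulay, and the complement of the open substack $Q_N(\U)$ has codimension at least 2.
\end{lemma}
\begin{proof}
It suffices to treat $Q_N(Y)$. Embed $Y$ in $\AA^\ell$. Near any finite set of points, $Y$ is defined by $\ell-n$ equations. So $Q_N(Y)$ is locally defined by $mN(\ell-n)+m$ equations in $\AA^{m+mN\ell}$, and each of its components has dimension at least $mNn$.

Now consider the polynomials $q$ with $j$ distinct roots, of multiplicities $m_1,\dots,m_j$. They form a set of dimension $j$. Over such a $q$, a point of $Q_N(Y)$ is a tuple of $(Nm_i-1)$-jets of $Y$ centered on $\{h=0\}$. The jets of this kind centered in the smooth variety $Y_\U$ have dimension at most $Nm_in-1$. By thickness, the others have dimension at most $Nm_in-3$. Summing, $Q_N(Y)$ has dimension at most $mNn$, and the complement of $Q_N(Y_\U)$ has dimension at most $mNn-2$. In particular, $Q_N(Y)$ is a local complete intersection.
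\end{proof}

Let $F$ be a vector bundle on $\U$ which is trivial over $S$. A \emph{framing} of $F$ is a map $\sigma\colon\O^{\rk F}\to F$ which is an isomorphism over $S$. Any trivialization over $S$ gives a framing after multiplication by a power of $h$.

\begin{lemma}\label{lem:det}
For $N\gg0$, the cokernels of the maps $u^*\sigma$ form a vector bundle on $Q_N(\U)$, compatibly with truncation. Let $\lambda(F)$ be the inverse of its determinant. For $N\gg0$, and up to line bundles pulled back from $B_N$, the line bundle $\lambda(F)$ is independent of $\sigma$ and is multiplicative in a given short exact sequence of framed bundles. If $F$ is defined on $\X$, then $\lambda(F)$ is defined on $Q_N(\X)$.
\end{lemma}
\begin{proof}
Let $a=\rk F$. Choose $c$ and $\tau\colon F\to\O^a$ with $\tau\sigma=h^c$, and take $N>c$. Let $(q,u)$ be an $R$-point and put $A=R\{q\}$. Working locally on $R$, trivialize $u^*F$ and lift $u^*\sigma$ and $u^*\tau$ to matrices $\tilde\sigma$ and $\tilde\tau$ over $A$. The product $\tilde\tau\tilde\sigma$ is $q^c$ times an invertible matrix. So $\tilde\sigma$ is invertible over $A[1/q]$, and its cokernel $C$ is killed by $q^c$. Hence $C$ is also the cokernel of $u^*\sigma$. In the exact sequence
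\[
 0\to C\to A[1/q]^a/\tilde\sigma A^a\to A[1/q]^a/A^a\to0,
\]
the last two terms are free $R$-modules. So $C$ is a finite projective $R$-module. The same argument works on $\X$, and on $X$ for framings of trivial bundles.

The lifted matrices are injective. Therefore a composition of framings gives a short exact sequence of cokernels, and so does a short exact sequence of bundles with compatible framings. Compatible framings exist because the sequence splits over the affine scheme $S$. Finally, if $\sigma'$ is another framing of $F$, then $h^b\sigma'=\sigma\theta$ for some $b$ and some matrix $\theta$ over $\O(X)$ which is invertible over $S$. The cokernels of $h^b$ and $\theta$ are pulled back from $B_N$.
\end{proof}

\begin{lemma}\label{lem:ample}
The stack $Q(\X)$ is a closed subscheme of a finite disjoint union of Grassmannians over $B$, and $\lambda(E)$ is the Pl\"ucker line bundle. Let $F_1$ and $F_2$ be representations of $G$ whose associated bundles are trivial over $S$. If $[F_1]-[F_2]$ is positive, then $\lambda(F_1)\otimes\lambda(F_2)^{-1}$ is ample on $Q(\X)$.
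\end{lemma}
\begin{proof}
Use a framing of $E$ to write $\O^r\subseteq E\subseteq h^{-c}\O^r$. Let $(q,\gamma)$ be an $R$-point of $B$ and put $A=R\{q\}$. A lift of $\gamma$ to $\X$ consists of a projective $A$-module $L$ of rank $r$, together with an equivariant map to $Y$, lying over $\gamma$, from the frame bundle of $L$. Over $A[1/q]$ the map $\gamma$ lands in $S$, so there the lift is unique. We thus have $A^r\subseteq L\subseteq q^{-c}A^r$. By the proof of Lemma \ref{lem:det}, $L/A^r$ is a subbundle of the finite free $R$-module $q^{-c}A^r/A^r$. It is stable under $t$.

Conversely, a $t$-stable subbundle defines a submodule $L$, which we claim is projective. The quotient $M=q^{-c}A^r/L$ is finite projective over $R$, so it has a resolution $0\to M[t]\to M[t]\to M\to0$ by projective $R[t]$-modules. By Schanuel's lemma, the kernel of $q^{-c}R[t]^r\to M$ is finite projective over $R[t]$. Its $q$-adic completion is $L$, which proves the claim.

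The map from the frame bundle of $L$ to $Y$ is prescribed over $A[1/q]$. Choose a basis of $L$ locally on $R$. The map extends over $A$ exactly when the generators of $\O(Y)$ pull back to elements of $A\subseteq A[1/q]$. This is a closed condition on $\spec R$, since $A[1/q]/A$ is free over $R$. This proves the first assertion.

In particular, $Q(\X)$ is proper over the affine scheme $B$, so ampleness may be checked on geometric fibers \cite[Tag 0D2S]{Stacks}. Consider a non-empty fiber, over a point $(q,\gamma)$ with values in an algebraically closed field. Each of its points gives $G$-torsors on the formal discs around the roots of $q$. These torsors are fixed on the punctured discs, where we may trivialize them. So the fiber maps to a product of copies of the affine Grassmannian $\Gr_G=\Gr_{G^0}$. For a representation $F$, the bundle $\lambda(F)$ is the pullback of the product of the determinant line bundles of $F$.

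Let $H_s$ be the simply connected covers of the simple factors of $G$. Each reduced connected component of $\Gr_G$ is a translate of $\prod_s\Gr_{H_s}$. On $\Gr_{H_s}$, the determinant line bundle of $F$ is $\O(d_s(F))$, where $\O(1)$ is ample and $d_s$ is the Dynkin index (\cite[\S5]{KNR}, \cite[\S\S1.3, 2.4]{Zhu}). Choose $j$ with $j(d_s(F_1)-d_s(F_2))\ge d_s(E)$ for all $s$. Then $(\lambda(F_1)\otimes\lambda(F_2)^{-1})^{j}\otimes\lambda(E)^{-1}$ is nef on the fiber. Since $\lambda(E)$ is ample, the result follows.
\end{proof}

\section*{Proof of Theorem \ref{thm:extend}}

If $f$ extends, then \'etale locally on $X$ we may take $\alpha$ and $\alpha'$ to be the class of one faithful vector bundle. For the converse, it is enough by symmetry and uniqueness to extend $f$ to a morphism $\X\to\X'$.

We localize so that both models have the form described in the previous section, and we use primes for the objects attached to $\X'$. Identify $\U$ with $\U'$ by means of $f$. After shrinking $X$ and clearing denominators, $\alpha$ and $\alpha'$ are given by virtual representations of $G$ and $G'$. We may also assume that they agree in the integral Grothendieck group of $\U$. This equality follows from finitely many short exact sequences of vector bundles on $\U$. Choose one function $h$ which works for both models, and such that all the bundles involved are trivial over $S$.

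\begin{proposition}\label{prop:arcs}
For every $m$, there is an isomorphism $\Phi\colon Q(\X)\to Q(\X')$ over $B$ which is the identity on $Q(\U)$.
\end{proposition}
\begin{proof}
For $N\gg0$, the classes $\alpha$ and $\alpha'$ define line bundles $\lambda$ on $Q_N(\X)$ and $\lambda'$ on $Q_N(\X')$. By Lemma \ref{lem:det}, after increasing $N$ and twisting $\lambda'$ by a line bundle from $B_N$, they are isomorphic on $Q_N(\U)$. Fix such an isomorphism and pull it back to all higher levels. By Lemma \ref{lem:ample}, the pullbacks of $\lambda$ and $\lambda'$ to $Q(\X)$ and $Q(\X')$ are ample.

Sections of $\lambda^j$ on $Q(\X)$ form the equalizer of the two maps from sections on $Q(Y)$ to sections on $\Gamma\times_{\AA^m}Q(Y)$. These two affine schemes are the limits of their truncations, and filtered colimits are exact. This gives the first of the equalities
\[
 H^0(Q(\X),\lambda^j)=\varinjlim_N H^0(Q_N(\X),\lambda^j)=\varinjlim_N H^0(Q_N(\U),\lambda^j),
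\]
and Lemma \ref{lem:codim} gives the second. The same holds for $\X'$. So $(Q(\X),\lambda)$ and $(Q(\X'),\lambda')$ have the same ring of sections $\mathcal R$, as an $\O(B)$-algebra. A proper scheme over an affine base is the Proj of the ring of sections of any ample line bundle \cite[Tag 0C6J]{Stacks}. Hence $Q(\X)\cong\Proj\mathcal R\cong Q(\X')$. The two maps from $Q(\U)$ to $\Proj\mathcal R$ are defined by the same sections, so they agree.
\end{proof}

It remains to pass from arcs back to stacks. It suffices to show:
\begin{equation}\label{eq:goal}
 \text{the pullback of $E'$ to $Y_\U$ extends to a vector bundle on $Y$.}\tag{$*$}
\end{equation}
Indeed, such an extension is the pushforward from $Y_\U$, so it descends to $\X$. Then $\U\to B\GL_{r'}$ extends to $\X$. Since $\X'\to B\GL_{r'}$ is affine, $f$ extends as well.

Fix a trivialization of $E'$ over $S$. For an $R$-point $(q,u)$ of $Q(Y)$, apply $\Phi$ to its image in $Q(\X)$ and pull back $E'$. We obtain a finite projective submodule
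\[
 L(u)\subseteq R\{q\}[1/q]^{r'}.
\]
Its formation commutes with base change in $R$, and $L(u)=u^*E'$ if $u$ lands in $Y_\U$.

We will repeatedly use the following observation. Let $R$ be a complete regular local ring and $q$ a Weierstrass polynomial, so that $R\{q\}=R[[t]]$. The completions of $R[[t]]$ at the height 1 primes containing $q$ are the factors of $(\Frac R)\{q\}$. Hence a reflexive $R[[t]]$-module which is trivialized away from $q=0$ is determined by its base change to $\Bbbk\{q\}$, for any field $\Bbbk\supseteq R$.

\medskip
\emph{Suppose first that $\X$ is smooth.} Let $y\in Y$ be a closed point with $h(y)=0$. Choose coordinates so that $\widehat\O_{Y,y}=R[[t]]$ and $h$ does not vanish identically on the $t$-axis. By Weierstrass preparation, the inclusion of this formal neighborhood is an $R$-point $(q,u)$ of $Q(Y)$, for some $m$. Its base change to $\Frac R$ lands in $Y_\U$, since $Y_\U$ contains all points of codimension 1. By the observation, the reflexive extension of $E'$ pulls back to the free module $L(u)$. This proves \eqref{eq:goal}.

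\medskip
\emph{We now treat the general case.} We will construct a vector bundle on a resolution of $Y$ and show that it descends. By an \emph{arc} we mean a $\CC$-morphism $a\colon\spec O\to Y$ with $a^*h\ne0$, where $O$ is a complete discrete valuation ring with algebraically closed residue field.

\begin{lemma}\label{lem:intrinsic}
One can attach to each arc $a$ a lattice $\Lambda(a)\subseteq(\Frac O)^{r'}$ with the following properties.
\begin{enumerate}
\item If $a$ lands in $Y_\U$, then $\Lambda(a)=a^*E'$.
\item The formation of $\Lambda(a)$ commutes with local extensions $O\subseteq O_1$.
\item Let $(q,u)$ be a point of $Q(Y)$ over an algebraically closed field, and let $a_i$ be the arcs it defines at the roots of $q$. Then $L(u)=\prod_i\Lambda(a_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{smoothing} of $a$ is a morphism $v\colon\spec O[[s]]\to Y$ which restricts to $a$ at $s=0$ and sends the punctured spectrum into $Y_\U$. We first show that smoothings exist. If $a$ lands in $Y_\U$, the constant family is one. Otherwise write $O=\Bbbk[[t]]$, and let $m$ be the order of $a^*h$.

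Near the center of $a$, let $Y\subseteq\AA^\ell$ be defined by a regular sequence $p=(p_1,\dots,p_{\ell-n})$, with Jacobian matrix $J$. Since $Y$ is smooth over $S$, some power $h^b$ lies in the ideal generated by the $p_i$ and the maximal minors of $J$. Take $N\ge2b+2$. By Lemma \ref{lem:codim}, the truncation of $a$ extends to a $\Bbbk[[s]]$-point $(q,\bar v)$ of $Q_N(Y)$ whose generic point lies in $Q_N(Y_\U)$. Put $A=\Bbbk[[s]]\{q\}=\Bbbk[[s,t]]$.

Lift $\bar v$ to $w\in A^\ell$ with $w\equiv a\bmod s$. Then $p(w)$ has entries in $(s)\cap(q^N)=(sq^N)$. The maximal minors of $J(w)$ generate an ideal containing $q^b$, so $J(w)M=q^bI$ for some matrix $M$ over $A$. We have
\[
 p(w+q^bMz)=p(w)+q^{2b}\bigl(z+\text{terms of degree at least 2 in }z\bigr).
\]
By Hensel's lemma, this vanishes for some vector $z$ with entries in $(sq^{N-2b})$. The resulting $v\in Y(A)$ is congruent to $a$ modulo $s$ and to $\bar v$ modulo $q^2$. So $v^*h$ is $q$ times a unit, and $v$ is a smoothing.

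Given a smoothing $v$, the bundle $v^*E'$ on the punctured spectrum extends uniquely to a free module, because $O[[s]]$ is regular of dimension 2. Let $\Lambda(a,v)$ be the restriction of this module to $s=0$. In the situation of (3), over a field $\Bbbk$, choose smoothings $v_i$ of the $a_i$. By Weierstrass preparation, together they form a $\Bbbk[[s]]$-point $v$ of $Q(Y)$ which specializes to $u$ and whose generic point lands in $Y_\U$. By the observation, $L(v)$ is the free extension of $v^*E'$. Therefore $L(u)=\prod_i\Lambda(a_i,v_i)$.

The left side does not involve the smoothings. Applying this to a single arc, we see that $\Lambda(a)=\Lambda(a,v)$ does not depend on $v$. (This is also clear when $a^*h$ is a unit.) We have proved (3). Property (1) follows by using the constant smoothing, and (2) holds because smoothings pull back to smoothings.
\end{proof}

\begin{lemma}\label{lem:adapted}
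Let $Z$ be a smooth variety or $\spec\CC[[x,y]]$, and let $g\colon Z\to Y$ be a morphism with $g^*h\ne0$. There is a vector bundle $F_g$ on $Z$, trivialized where $h\ne0$, such that $\phi^*F_g=\Lambda(g\phi)$ for every $\phi\colon\spec O\to Z$ for which $g\phi$ is an arc.
\end{lemma}
\begin{proof}
For each prime divisor $P\subseteq\{h=0\}$, write $\widehat\O_{Z,P}=\kappa[[t]]$. Then $g$ defines a $\kappa$-point of $Q(Y)$. Applying $L$ gives a lattice over $\widehat\O_{Z,P}$, and hence one over $\O_{Z,P}$. Let $F_g$ be the reflexive sheaf with these stalks which is trivial where $h\ne0$. Any $\phi$ centered at the generic point of $P$ factors through $\bar\kappa[[t]]$. So by Lemma \ref{lem:intrinsic}, the required equality holds when $\phi$ is centered in codimension at most 1.

For any other $\phi$, write $O=\Bbbk[[t]]$ and choose \'etale (or formal) coordinates $z_1,\dots,z_d$ on $Z$ near the center. Let $R=\Bbbk[[x_1,\dots,x_d]]$, and extend $\phi$ to $\psi\colon\spec R[[t]]\to Z$ by setting $\psi^*z_i=\phi^*z_i+x_i$. The map $\psi$ is flat. So $\psi^*F_g$ is reflexive, and $\psi$ sends points of codimension 1 to points of codimension at most 1.

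By Weierstrass preparation, $g\psi$ defines an $R$-point $(q,g\psi)$ of $Q(Y)$. Let $\Omega$ be an algebraic closure of $\Frac R$. By Lemma \ref{lem:intrinsic}(3) and the case already treated, $\psi^*F_g$ and $L(g\psi)$ agree over $\Omega\{q\}$. So they are equal. It follows that $F_g$ is locally free at the center of $\phi$. Setting $x_i=0$ gives $\phi^*F_g=\Lambda(g\phi)$. Every closed point of $Z$ is the center of some $\phi$, so $F_g$ is a vector bundle.
\end{proof}

Let $\mu\colon\widetilde Y\to Y$ be a projective resolution which is an isomorphism over the smooth locus, and let $F=F_\mu$. By Lemma \ref{lem:intrinsic}(1), $F$ agrees with $E'$ over $Y_\U$.

\begin{lemma}\label{lem:rational}
If $\nu\colon\PP^1\to\widetilde Y$ lands in a fiber of $\mu$, then $\nu^*F$ is trivial.
\end{lemma}
\begin{proof}
Let $\widetilde Z$ be the blow-up of $Z=\spec\CC[[x,y]]$ at the closed point. Its formal completion along the exceptional curve is the formal neighborhood of the zero section of $\O_{\PP^1}(-1)$. We extend $\nu$ to this neighborhood.

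Choose $j_0\ge1$ so that $\nu^*T_{\widetilde Y}(j)$ is globally generated, and hence has no $H^1$, for all $j\ge j_0$. To orders less than $j_0$, extend $\nu$ using the projection to $\PP^1$. At each order $j\ge j_0$, the obstruction lies in $H^1(\nu^*T_{\widetilde Y}(j))=0$, and the extensions form a torsor under $H^0(\nu^*T_{\widetilde Y}(j))$. By global generation, we can make the extension agree, along one fiber of $\O_{\PP^1}(-1)$, with any formal curve in $\widetilde Y$ that has the same origin and is constant modulo $t^{j_0}$. Choose such a curve on which $h$ is not identically zero.

By Grothendieck's existence theorem, we obtain $\tilde\nu\colon\widetilde Z\to\widetilde Y$ extending $\nu$, with $\tilde\nu^*h\ne0$. Since $Y$ is affine, $\mu\tilde\nu$ factors through a morphism $g\colon Z\to Y$. The bundle $\tilde\nu^*F$ and the pullback of $F_g$ to $\widetilde Z$ have the same lattice along every divisor, by Lemma \ref{lem:adapted}. So they are equal. But $F_g$ is free.
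\end{proof}

We finish using two theorems about klt varieties, which apply because $Y$ has canonical singularities. First, the fibers of $\mu$ are rationally chain connected \cite[Corollary 1.5]{HM}. Second, a vector bundle on $\widetilde Y$ which is $\mu$-nef and has $\mu$-nef dual is the pullback of a vector bundle on $Y$ \cite[Theorem 1.2]{GKPT}.

Let $C$ be a smooth projective curve mapping to a fiber of $\mu$. Join its geometric generic point to a fixed closed point of the fiber by a chain of rational curves, and spread the chain out. We obtain a finite cover $C'\to C$ and smooth projective surfaces $\Sigma_1,\dots,\Sigma_j$ over $C'$, with generic fiber $\PP^1$, which map to the fiber of $\mu$. Each $\Sigma_i$ has two sections. The first section of $\Sigma_1$ gives the original map from $C'$, the second section of $\Sigma_i$ gives the same map as the first section of $\Sigma_{i+1}$, and the last section gives a constant map.

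By Lemma \ref{lem:rational}, $F$ is trivial on every component of every fiber of $\Sigma_i\to C'$. A vector bundle on a smooth surface which is trivial on a $(-1)$-curve descends along its contraction. Contracting down to a $\PP^1$-bundle, we conclude that $F|_{\Sigma_i}$ is pulled back from $C'$. So its restrictions to the two sections are isomorphic. It follows that $F$ is trivial on $C'$. Thus $F$ and its dual are $\mu$-nef, and $F$ descends to $Y$. This proves \eqref{eq:goal} and Theorem \ref{thm:extend}.\qed

\section*{Proof of Theorem \ref{thm:bottom-up}}

Let $U\subseteq X$ be an open subspace whose preimage is thick. Locally on $X$, all fibers of the surjection $Y\to X$ have dimension at least $\dim Y-\dim X$. Since the preimage of $X\smallsetminus U$ has codimension at least 3, so does $X\smallsetminus U$. Given two models which are stable in codimension 2, we may therefore intersect their open subspaces and use the same $U$ for both.

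The preimages $\U$ and $\U'$ are smooth Deligne-Mumford stacks with trivial generic stabilizer. They are separated over their common coarse space $U$, and they have the same ramification. By \cite[Theorem 1]{GS}, each is obtained from $U$ by forming the canonical stack, taking $e_i$-th roots along the $D_i$, and forming the canonical stack again. So we may identify them. It remains to check the condition of Theorem \ref{thm:extend}, and we may assume that $\X=[Y/\GL_r]$ and $\X'=[Y'/\GL_{r'}]$ as before.

Replace $\alpha$ by $\alpha+\alpha^\vee-2\rk\alpha$, and do the same for $\alpha'$. The classes remain positive, and now $\ch_i(\alpha)=\ch_i(\alpha')$ on $\U$ for $i\le2$. After removing a closed subset of codimension at least 3 from $\U$, we have $\ch(\alpha)=\ch(\alpha')$.

We now use the Riemann-Roch theorem of Edidin and Graham (\cite{EG}; see \cite[\S3]{Edidin}). It says that $K(\U)$ is supported at finitely many maximal ideals of the representation ring $R(\GL_r)_\QQ$, and that $\ch$ identifies the component at the augmentation ideal with $\CH^*(\U)_\QQ$. So the kernel of $\ch$ is $(1-\epsilon)K(\U)$ for a unique idempotent $\epsilon$, and $\epsilon$ is the image of some $\rho\in R(\GL_r)_\QQ$ of rank 1. In the same way, $\epsilon$ is the image of some $\rho'\in R(\GL_{r'})_\QQ$ of rank 1. On $\U$ we then have
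\[
 \rho\alpha=\epsilon\alpha=\epsilon\alpha'=\rho'\alpha'.
\]
Dynkin indices satisfy $d(\rho\alpha)=\rk(\rho)d(\alpha)+\rk(\alpha)d(\rho)=d(\alpha)$. So $\rho\alpha$ is positive, and so is $\rho'\alpha'$. Theorem \ref{thm:extend} now gives $\X\cong\X'$.\qed

\section*{A local description of Theorem \ref{thm:bottom-up}}

Here we describe the result for stacks $[V/G]$, where $V$ is a representation of a reductive group $G$. We call $V$ \emph{3-principal} if the points with closed orbit and trivial stabilizer have complement of codimension at least 3. Let $T\subseteq G$ be a maximal torus. Let $\Quad(G)$ be the space of rational quadratic forms on the cocharacters of $T$ which are invariant under the normalizer of $T$. Let $\Quad^+(G)$ be the open cone of forms which are positive on every coroot.

If $V$ is 3-principal, then excision and homotopy invariance give
\[
 \CH^2(V\git G)_\QQ=\CH^2([V/G])_\QQ=\CH^2(BG)_\QQ=\Quad(G).
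\]
So the vector space $\Quad(G)$ is intrinsic to the variety $V\git G$. The next theorem says that the cone inside it is exactly what is needed to recover the stack.

\begin{theorem}\label{thm:local}
Let $V$ and $V'$ be 3-principal representations of reductive groups $G$ and $G'$, and let $\varphi\colon V\git G\to V'\git G'$ be an isomorphism of varieties. The following are equivalent.
\begin{enumerate}
\item $\varphi$ lifts to an isomorphism $[V/G]\cong[V'/G']$.
\item $\varphi^*\Quad^+(G')=\Quad^+(G)$.
\item $\varphi^*\Quad^+(G')$ meets $\Quad^+(G)$.
\end{enumerate}
If they hold, then some linear isomorphism $V\cong V'$ carries $G$ to $G'$.
\end{theorem}
\begin{proof}
A representation with weights $w_i$ has $\ch_2=\frac12\sum w_i^2$. These forms span $\Quad(G)$. For connected $G$, this follows from $R(G)=R(T)^W$, since squares of characters span all quadratic forms. The general case follows by induction from $G^0$. A class in $K([V/G])=R(G)_\QQ$ is positive exactly when its form lies in $\Quad^+(G)$. So $\Quad^+(G)$ is the set of second Chern characters of positive classes, and (1) implies (2). The cone contains the form of $V$, so it is non-empty, and (2) implies (3). Both stacks are stable in codimension 2 and unramified, so (3) implies (1) by Theorem \ref{thm:bottom-up}.

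Assume (1). The stabilizer of the image of the origin is a subgroup of $G'$ isomorphic to $G$. Symmetrically, $G'$ is isomorphic to a subgroup of $G$. So the two groups have the same dimension and number of components, and the image of the origin is a fixed point of $G'$. The induced map on stabilizers and tangent spaces is the required isomorphism.
\end{proof}

\begin{corollary}\label{cor:simple}
Let $V$ be a 3-principal representation of a group $G$ whose Lie algebra $\g$ is simple. Up to isomorphism, at most one other 3-principal representation, of any reductive group, has invariant ring isomorphic to $\CC[V]^G$. The automorphisms of $V\git G$ which lift to $[V/G]$ form a subgroup of index at most 2. This index is 1 unless $V$ and $\g$ have the same Dynkin index.
\end{corollary}
\begin{proof}
The space $\Quad(G)$ is a line. The cone of any 3-principal representation with the same quotient contains one of its two open half-lines. By Theorem \ref{thm:local}, each half-line accounts for at most one representation, and an automorphism lifts exactly when it preserves the half-lines. Every automorphism fixes $\ch_2$ of the tangent bundle of the smooth locus, which is $\ch_2(V)-\ch_2(\g)$.
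\end{proof}

\section*{Examples, Counterexamples, and Questions}

We first show that the Chow class cannot be left out, however small the non-stable locus is. The two representations below are a classical castling pair, and their failure of lifting is noted in \cite{Schwarz}.

\begin{example}[Different stacks with the same moduli space and ramification]\label{ex:grass}
For $2\le k\le n-2$, let
\[
 \X=[\Hom(\CC^k,\CC^n)/\SL_k]\qquad\text{and}\qquad\X'=[\Hom(\CC^n,\CC^{n-k})/\SL_{n-k}].
\]
Both are smooth models of the affine cone $X$ over the Grassmannian of $k$-planes in $\CC^n$. Both are isomorphic to $X$ away from the vertex, whose preimages have codimensions $n-k+1$ and $k+1$. Away from the vertex, the standard bundles fit into an exact sequence $0\to E\to\O^n\to E'\to0$. Hence $\ch_2(E')=-\ch_2(E)$, and the two positive cones are the two halves of the line $\CH^2(X)_\QQ$. By Theorem \ref{thm:local}, no other 3-principal representation has quotient $X$.

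The tangent complex has second Chern character $(n-2k)\ch_2(E)$. For $n\ne2k$, it is positive on one model and negative on the other, as Remark \ref{rmk:tangent} requires. For $n=2k$ it vanishes, and duality is an automorphism of $X$ which does not lift.
\end{example}

\begin{example}[The number 3 cannot be lowered]
Let $\X=[\Hom(\CC^2,\CC^3)/\SL_2]$. Its good moduli space is $X=\AA^3$, and $\X\to X$ is an isomorphism over $U=\AA^3\smallsetminus\{0\}$. The complement of $U$ in $\X$ has codimension 2. Since $K(U)=\QQ$, the standard bundle on $\X$ and the trivial bundle of rank 2 on $X$ are positive classes which agree on $U$. Yet $\X$ is not isomorphic to $X$.
\end{example}

The next example is a singular moduli stack to which the theorems apply.

\begin{example}[Local systems]
Let $G$ be a semisimple adjoint group, and let $\pi_g$ be the fundamental group of a closed surface of genus $g\ge4$. Let $Y=\Hom(\pi_g,G)\subseteq G^4\times G^{2g-4}$ and $\X=[Y/G]$. We claim that every automorphism of the character variety $Y\git G$ lifts to $\X$.

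The product of two commutators $\psi\colon G^4\to G$ is flat, and its fibers have rational singularities (combine \cite{HSS-rational} with \cite[Theorem IV]{AA}). By \cite{Mustata}, the jet schemes of these fibers have the expected dimension. Rescaling $t$ and using semicontinuity, we see that all fibers of the map induced by $\psi$ on jets have the expected dimension.

Suppose a tuple in $G^{2g-4}$ fails to have a closed orbit with trivial stabilizer. Then it lies in a proper parabolic subgroup or in the centralizer of a non-trivial semisimple element. There are finitely many conjugacy classes of such subgroups $H$, and each accounts for a locus of codimension at least $(2g-5)\dim(G/H)\ge3$. The points of $Y$ lying over the remaining tuples are smooth, and have closed orbits and trivial stabilizers. By the previous paragraph, they form a thick open substack. So $\X$ is an unramified model which is stable in codimension 2. Its tangent complex has class $(2g-2)[\g]$, which is positive and is matched by every automorphism of $Y\git G$. Theorem \ref{thm:bottom-up} proves the claim.
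\end{example}

Our theorems concern uniqueness, and they leave existence open. The analogue of \cite[Question 1]{GS} is the following.

\begin{question}
Given $X$ and ramification data $(D_i,e_i)$, which classes in $\CH^2(X)_\QQ$ are second Chern characters of positive classes on a model which is stable in codimension 2?
\end{question}

For smooth stacks, thickness is a condition on codimension alone. For singular stacks, the stronger condition on jets enters through Lemma \ref{lem:codim} and through descent from a resolution. This suggests a second question.

\begin{question}
Does Theorem \ref{thm:extend} hold for all local complete intersections if we only assume that $\U$ and $\U'$ are smooth, with complements of sufficiently large codimension?
\end{question}

\begin{thebibliography}{99}
\bibitem{AA} A. Aizenbud and N. Avni, \emph{Representation growth and rational singularities of the moduli space of local systems}, Invent. Math. 204 (2016).
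\bibitem{Alper} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).
\bibitem{AHR} J. Alper, J. Hall, and D. Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020).
\bibitem{Drinfeld} V. Drinfeld, \emph{On the Grinberg-Kazhdan formal arc theorem}, arXiv:math/0203263.
\bibitem{Edidin} D. Edidin, \emph{Riemann-Roch for Deligne-Mumford stacks}, arXiv:1205.4742.
\bibitem{EG} D. Edidin and W. Graham, \emph{Riemann-Roch for equivariant Chow groups}, Duke Math. J. 102 (2000).
\bibitem{EM} L. Ein and M. Musta\c{t}\u{a}, \emph{Inversion of adjunction for local complete intersection varieties}, Amer. J. Math. 126 (2004).
\bibitem{GS} A. Geraschenko and M. Satriano, \emph{A ``bottom up'' characterization of smooth Deligne-Mumford stacks}, Int. Math. Res. Not. (2017), 6469--6483. We use the numbering of the March 2015 arXiv version.
\bibitem{GKPT} D. Greb, S. Kebekus, T. Peternell, and B. Taji, \emph{Nonabelian Hodge theory for klt spaces and descent theorems for vector bundles}, Compos. Math. 155 (2019).
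\bibitem{HM} C. Hacon and J. McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. 138 (2007).
\bibitem{HSS-rational} H.-C. Herbig, G. Schwarz, and C. Seaton, \emph{When does the zero fiber of the moment map have rational singularities?}, Geom. Topol. 28 (2024).
\bibitem{HSS-torus} H.-C. Herbig, G. Schwarz, and C. Seaton, \emph{Isomorphisms of symplectic torus quotients}, arXiv:2306.17349.
\bibitem{KL} D. Kazhdan and G. Lusztig, \emph{Fixed point varieties on affine flag manifolds}, Israel J. Math. 62 (1988).
\bibitem{KNR} S. Kumar, M. S. Narasimhan, and A. Ramanathan, \emph{Infinite Grassmannians and moduli spaces of $G$-bundles}, Math. Ann. 300 (1994).
\bibitem{Kuttler} J. Kuttler, \emph{Lifting automorphisms of generalized adjoint quotients}, Transform. Groups 16 (2011).
\bibitem{KR} J. Kuttler and Z. Reichstein, \emph{Is the Luna stratification intrinsic?}, Ann. Inst. Fourier 58 (2008).
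\bibitem{MM} T. Matsusaka and D. Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86 (1964).
\bibitem{Mustata} M. Musta\c{t}\u{a}, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. 145 (2001).
\bibitem{Schwarz} G. Schwarz, \emph{Quotients, automorphisms and differential operators}, J. Lond. Math. Soc. 89 (2014).
\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem{Zhu} X. Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake equivalence}, IAS/Park City Math. Ser. 24 (2017).
\end{thebibliography}

\end{document}
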